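\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\MM}{M\,\overline{\otimes}\,M^{op}}

\begin{document}

\title[The Spectrum of the Free Laplacian]{The Spectrum of the Free Laplacian: \\
Discreteness under Convexity \\
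and its Failure in General}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplacian of the free difference quotient is shown to have compact
resolvent for free Gibbs laws with uniformly convex potential, and also for
every tuple with Lipschitz conjugate variables and curvature bounded below by a
positive constant. For uniformly convex matrix models each eigenvalue is at
least the corresponding eigenvalue of the semicircular system with the same
convexity constant. In two or more variables, positive curvature implies that
the $k$-th eigenvalue is of order $\log k$. Finite free Fisher information alone
is not enough: for every $n\ge 2$ there are $n$-tuples with bounded conjugate
variables whose heat semigroup contains no compact operator.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}
\label{sec1}

Let $X=(X_1,\dots,X_n)$ be a self-adjoint tuple of finite free Fisher
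information, generating a tracial von Neumann algebra $(M,\tau)$. The free
difference quotient gradient $\p$ is then closable (\cite{V98}), and it gives
rise to a Laplacian $\D=\p^*\p$ on $L^2(M)$ and to a completely positive
semigroup $e^{-t\D}$. For a semicircular system, $\D$ is the number operator
$\cN$ of the full Fock space (\cite{BS}), in which the eigenvalue $m$ has
multiplicity $n^m$. The subject of this paper is how much of this picture
remains for other tuples.

The question whether $e^{-t\D}$ is compact, or equivalently whether $\D$ has
discrete spectrum, goes back to the 2006 workshop on free analysis at the
American Institute of Mathematics (\cite{AIM}). It is discussed as an open
problem by Diez in \cite[\S4.1]{Di}, where it is pointed out that the answer is
unknown even for free Gibbs laws with uniformly convex potential. We show that
the answer is positive in the convex case and negative in general. Write
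$0=\la_1\le\la_2\le\dots$ for the min-max values of $\D$. The terms in the
following statement are defined in \ref{sec2.2}, \ref{sec2.4} and \ref{sec8.1}.

\bigskip
\noindent
{\bf Theorem.} {\em
a) If $X$ has Lipschitz conjugate variables and curvature at least $c>0$, then
$\D$ has compact resolvent and
\[
\la_k\ \ge\ c\,\frac{\log (k/2)}{\log 4n}.
\]

b) If $X$ has conjugate variables and a $c$-convex matrix model, then $\D$ has
compact resolvent and $\la_k\ge c\,\la_k(\cN)$ for every $k$. In particular
\[
\Tr e^{-t\D}\le (1-ne^{-ct})^{-1}\qquad\mbox{for } t>c^{-1}\log n .
\]
Equality holds for the semicircular system of variance $c^{-1}$.

c) If $n\ge2$ and $X$ has Lipschitz conjugate variables, then
$\la_k=O(\log k)$.

d) For every $n\ge2$ there is an $n$-tuple with bounded conjugate variables for
which $e^{-t\D}$ is not compact for any $t>0$.
}

\bigskip
We do not prove that the conjugate variables in d) are Lipschitz. The case of
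Lipschitz conjugate variables with no assumption on the curvature is therefore
not decided here.

What was known under convexity assumptions concerns mainly the bottom of the
spectrum. Sharp Poincar\'e inequalities in one variable are due to Ledoux and
Popescu (\cite{LP}). The first eigenvalue in several variables, with its case
of equality, is studied in \cite{Di}. Discreteness can be transferred from the
semicircular system when there is an invertible change of variables with
bounded difference quotients in both directions. Smooth changes of variables
have been constructed near the quadratic potential in \cite{GS14}, and for
certain further convex potentials in \cite{DGS}. Jekel (\cite{J22}) obtained
transport maps which are Lipschitz for the $2$-norm, when the Hessian is bounded
on both sides. Part a) uses no transport and no matrix approximation. Part b)
requires neither an upper bound on the Hessian nor smoothness of the potential.

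Each of the four proofs builds on an earlier idea. Part a) rests on
Dabrowski's almost commutation relation between $\p$ and $\D$ (\cite{Da14}).
Classical relations of this kind have been used to estimate the second group of
eigenvalues (see \cite{BK}). In the free setting the relation compares the
spectrum of $\D$ with that of $\D\otimes1+1\otimes\D$, shifted by $c$, and our
observation is that this yields a quadratic recursion which controls the whole
spectrum. Part b) is the free analogue of a theorem of E.~Milman (\cite{Mi}),
and like that theorem it starts from Caffarelli's contraction theorem
(\cite{Ca}). Milman's inequality does not pass directly to the large $N$ limit,
because the matrix Laplacian has many additional eigenfunctions involving
products of traces. These have to be shown to play no role. The scheme of
describing equivariant matrix functions by invariant theory and then
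eliminating the terms with traces was used by Voiculescu for the Taylor
coefficients of fully matricial functions (\cite[\S13]{V10}). There the
elimination comes from compatibility with direct sums, while here it will come
from concentration of measure. Part c) combines Dabrowski's commutator estimate
(\cite{Da10}) with the diffusive bound for cocycles along a random walk (see
\cite{NP}). Part d) is an application of the rigidity argument of Connes and
Jones (\cite{CJ}).

The paper has nine sections. Section~\ref{sec2} fixes notation and recalls
standard facts. Section~\ref{sec3} deals with the partial traces of the
difference quotients. In section~\ref{sec4} we prove the almost commutation
relation on the domain we need, and in section~\ref{sec5} we derive part a).
Part c) is the subject of section~\ref{sec6}. Section~\ref{sec7} is about large
$N$ limits of equivariant functions of Gaussian matrices, and it is applied in
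section~\ref{sec8} to prove part b). The examples for part d) are in
section~\ref{sec9}. The last three sections do not depend on
sections~\ref{sec3}--\ref{sec6}.

\section{Preliminaries}
\label{sec2}

\subsection{}
\label{sec2.1}
Throughout, $\tau$ is a faithful normal trace-state on $M=W^*(X)$ and
$\<x,y\>=\tau(y^*x)$. We put $\cH=L^2(M)\otimes L^2(M)$. On $\cH$ we have the
bimodule structure $x(a\otimes b)y=xa\otimes by$, and the commuting right
action of $\MM$ given by
\[
(a\otimes b)\#(x\otimes y)=ax\otimes yb .
\]
If $A$ is a positive self-adjoint operator, $\nu_A(\la)$ denotes the rank of its
spectral projection for $(-\infty,\la]$. It is the supremum of the dimensions of
the subspaces of the form domain on which $\|A^{1/2}f\|^2\le\la\|f\|^2$. The
resolvent of $A$ is compact iff $\nu_A(\la)<\infty$ for all $\la$, and this holds
iff $e^{-tA}$ is compact for one, or for every, $t>0$.

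\subsection{}
\label{sec2.2}
Let $\cP$ be the algebra of noncommutative polynomials in $X_1,\dots,X_n$. On
monomials the difference quotients are
\[
\p_jp=\sum_{p=aX_jb}a\otimes b .
\]
The {\em conjugate variables} are the elements $\xi_j=\xi_j^*\in L^2(M)$ such
that $\tau(\xi_jp)=(\tau\otimes\tau)(\p_jp)$ for all $p$. {\em We always assume
that they exist}, which is the meaning of finite free Fisher information. Then
$X$ satisfies no algebraic relation (\cite{MSW}), so that we may view $\cP$ as a
subalgebra of $M$. Put
\[
D_j=(\id\otimes\tau)\p_j,\qquad D'_j=(\tau\otimes\id)\p_j,
\]
so that $D'_jp=(D_jp^*)^*$. By \cite[\S4]{V98}, for $a,b\in\cP$ we have
\begin{equation}
\label{eq1}
\p_j^*(a\otimes b)=a\xi_jb-(D_ja)b-a(D'_jb).
\end{equation}
Thus $\p=(\p_1,\dots,\p_n)$ is closable from $L^2(M)$ to $\cH^n$. We use the
same letter for the closure and put
\[
\cE(f)=\|\p f\|^2,\qquad \D=\p^*\p .
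\]
Both $\cE$ and $\D$ are compatible with the involution. The operators
$e^{-t\D}$ restrict to unital, trace-preserving, completely positive maps of
$M$ (\cite{CS}, see also \cite{Pe}). In particular $(1+\D)^{-1}M\subset M$,
and hence
\[
\cD=M\cap\dom\D
\]
{\em is a core for $\D$}. By \eqref{eq1} it contains $\cP$. The telescoping
identity
\begin{equation}
\label{eq2}
f\otimes1-1\otimes f=\sum_j\p_jf\#(X_j\otimes1-1\otimes X_j)
\end{equation}
extends from $\cP$ to $\dom\p$ and shows that $\ker\p=\bC1$.

\subsection{}
\label{sec2.3}
We need a standard approximation fact (compare \cite{Da10}).

\bigskip
\noindent
{\bf Lemma.} {\em
If $f\in M\cap\dom\p$, there are $p_m\in\cP$ such that $\sup\|p_m\|<\infty$,
$p_m\to f$ in $L^2(M)$ and $\p p_m\to\p f$ weakly. The space $M\cap\dom\p$ is
an algebra on which $\p$ is a derivation.
}

\bigskip
\noindent
{\bf {\em Proof.}} If $q=q^*\in\cP$ and $h$ is a real polynomial, then
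$\p h(q)$ is obtained by applying to $\p q$ the function
$(h(s)-h(t))/(s-t)$ of the left and right multiplications by $q$. Therefore
\begin{equation}
\label{eq3}
\cE(h(q))\le\sup_{|s|\le\|q\|}|h'(s)|^2\ \cE(q).
\end{equation}
We may assume $f=f^*$ and $\|f\|\le1$. Take $q_m=q_m^*\in\cP$ converging to $f$
in the graph norm of $\p$, and a bounded real $C^1$ function $h$ with $|h'|\le1$
and $h(s)=s$ on $[-1,1]$. Then $\|h(q_m)-f\|_2\le\|q_m-f\|_2$. Let $h_m$ be a real
polynomial within $1/m$ of $h$ in $C^1[-\|q_m\|,\|q_m\|]$, and let
$p_m=h_m(q_m)$. The $p_m$ are bounded and converge to $f$ in $L^2(M)$. By
\eqref{eq3} the $\p p_m$ are bounded, so they converge weakly to $\p f$.

For $g\in M\cap\dom\p$, the rule $\p(p_mg)=(\p p_m)g+p_m\p g$ follows by
approximating $g$ by polynomials in graph norm. We then pass to the weak limit
in $m$.\qed

\subsection{}
\label{sec2.4}
Following \cite{Da14}, the conjugate variables are called {\em Lipschitz} if
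$\xi_i\in\dom\p$ and $\p_j\xi_i\in\MM$ for all $i,j$. By \eqref{eq2} this
implies $\xi_i\in M$. We then have a bounded operator $R$ on $\cH^n$,
\[
(R\om)_j=\sum_i\om_i\#\p_j\xi_i .
\]

\bigskip
\noindent
{\bf Definition.} The tuple $X$ has {\em curvature at least $c$} if $R-c$ is a
positive operator.

\bigskip
This is the free Bakry--\'Emery condition (see \cite{Di}). When the $\xi_i$ are
the cyclic derivatives of a potential $V$, the operator $R$ is the Hessian of
$V$ at $X$.

\section{The partial traces of the difference quotients}
\label{sec3}

In sections~\ref{sec3}--\ref{sec6} {\em the conjugate variables are assumed to
be Lipschitz}. The computations in this section go back to \cite{Da10} and
\cite{Da14}. We include them since they are short.

\subsection{Boundedness}
\label{sec3.1}\

\bigskip
\noindent
{\bf Lemma.} {\em
The maps $D_j,D'_j$ extend to bounded operators on $L^2(M)$ which leave
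$\dom\p$ invariant. For all $a,b\in M$ we have $a\otimes b\in\dom\p_j^*$ and
\eqref{eq1} holds.
}

\bigskip
\noindent
{\bf {\em Proof.}} If $p$ is a monomial, the definition of $\xi_j$ gives
\[
(\id\otimes\tau)((\p_jp)\xi_j)=\sum_{p=aX_jbX_jd}a\,\tau(b)\tau(d)=D_j^2p .
\]
For $p\in\cP$ let $u=\p_j^*(p\otimes1)=p\xi_j-D_jp$, which is in $\dom\p$. By
the preceding equality, $(\id\otimes\tau)\p_ju=p\,y_j$, where
$y_j=(\id\otimes\tau)\p_j\xi_j\in M$. Hence
\[
\|u\|_2^2=\<\p_ju,p\otimes1\>=\<py_j,p\>\le\|y_j\|\,\|p\|_2^2 .
\]
Since $\<D_jq,p\>=\<q,u\>$ for $q\in\cP$, the map $D_j$ is bounded. On
monomials one checks that $\p_iD_j=(\id\otimes D_j)\p_i$. So $D_j$ is also
bounded for the graph norm of $\p$, and it preserves $\dom\p$. The statements
for $D'_j$ follow by applying the involution.

If $a,b\in M$, choose bounded sequences of polynomials $a_m,b_m$ converging
$*$-strongly to $a,b$. Then $a_m\otimes b_m\to a\otimes b$ and the right-hand
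sides of \eqref{eq1} converge in $L^2(M)$. It remains to use that $\p_j^*$ is
closed.\qed

\subsection{A commutator estimate}
\label{sec3.2}\

\bigskip
\noindent
{\bf Lemma.} {\em
If $n\ge2$, there is $\kappa>0$ such that
$\sum_j(X_j\otimes1-1\otimes X_j)^2\ge\kappa$ in $\MM$.
}

\bigskip
\noindent
{\bf {\em Proof.}} We have $D_j(pX_j)=(\id\otimes\tau)((\p_jp)X_j)+p$. Applying
$\id\otimes\tau$ to \eqref{eq2} we find
\[
\sum_j\big(D_j(pX_j)-(D_jp)X_j\big)=(n-1)p+\tau(p)1 .
\]
Let $C_j$ be the self-adjoint operator
$\eta\mapsto\eta\#(X_j\otimes1-1\otimes X_j)$ on $\cH$. Its part acting on the
second factor commutes with $D_j\otimes1$, so the last equality gives
$\sum_j[D_j\otimes1,C_j]\ge n-1$. Thus
\[
(n-1)\|\eta\|^2\le2\sum_j\|D_j\|\,\|C_j\eta\|\,\|\eta\|
\]
for all $\eta\in\cH$, which proves the lemma.\qed

\section{The almost commutation relation}
\label{sec4}

Let $\D_2$ be the self-adjoint operator $\D\otimes1+1\otimes\D$ on $\cH$. The
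algebraic tensor product $\cD\otimes\cD$ is a core for it, since $\cD$ is a core
for $\D$. In this section and the next one {\em $X$ has curvature at least
$c>0$}. On $\cH^n$ we then have the self-adjoint operator
\[
H=\D_2\otimes I_n+R .
\]
The relation $\p\D=H\p$ is due to Dabrowski (\cite{Da14}). We need it on the
spectral subspaces of $\D$, and we give a proof which does not require $\cP$ to
be a core for $\D$.

\subsection{Polynomials}
\label{sec4.1}\

\bigskip
\noindent
{\bf Lemma.} {\em
If $p\in\cP$, then $\D p\in\dom\p$ and $\p\D p=H\p p$.
}

\bigskip
\noindent
{\bf {\em Proof.}} For a monomial $p$, formula \eqref{eq1} gives
\[
\D p=\sum_i\ \sum_{p=aX_ib}a\xi_ib\ -\ 2\sum_i\ \sum_{p=aX_ibX_id}\tau(b)\,ad .
\]
Apply $\p_j$. The terms in which $\p_j$ falls on some $\xi_i$ add up to
$(R\p p)_j$. Every other term is obtained by cutting $p$ at a letter $X_j$ and
performing, entirely on one side of the cut, one of the two operations in the
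displayed formula. These terms add up to $\D_2\p_jp$.\qed

\subsection{A continuity lemma}
\label{sec4.2}\

\bigskip
\noindent
{\bf Lemma.} {\em
Let $f\in\cD$ and let $p_m$ be as in Lemma~{\em\ref{sec2.3}}. If $a\in\cD$ and
$g\in\dom\p$, then
\[
\<\D p_m,ag\>\to\<\D f,ag\>\quad\mbox{and}\quad\<\D p_m,ga\>\to\<\D f,ga\> .
\]
}

\bigskip
\noindent
{\bf {\em Proof.}} Suppose first that $g\in\cP$. By the Leibniz rule,
\[
\<\D f,ag\>=\<(\p f)g^*,\p a\>+\<\p f,a\,\p g\>
\]
and $(\p f)g^*=\p(fg^*)-f\,\p(g^*)$. Hence
\begin{equation}
\label{eq4}
\<\D f,ag\>=\<fg^*,\D a\>-\<f\,\p(g^*),\p a\>+\<\p f,a\,\p g\> .
\end{equation}
Since $f$ and $a$ are bounded, both sides are continuous in $g$ for the graph
norm of $\p$. So \eqref{eq4} holds for all $g\in\dom\p$. It holds also with
$p_m$ in place of $f$. Left multiplication by $p_m$ converges strongly to left
multiplication by $f$, both on $L^2(M)$ and on $\cH$, and $\p p_m\to\p f$
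weakly. Thus each term on the right converges. The second assertion follows
from the first by applying the involution.\qed

\subsection{Spectral subspaces}
\label{sec4.3}\

\bigskip
\noindent
{\bf Proposition.} {\em
For every $\la\ge0$, the gradient $\p$ maps the spectral subspace of $\D$ for
$[0,\la]$ into the spectral subspace of $H$ for $[0,\la]$.
}

\bigskip
\noindent
{\bf {\em Proof.}} Let $\om\in(\cD\otimes\cD)^n$. By Lemmas~\ref{sec3.1} and
\ref{sec4.1}, the equality
\begin{equation}
\label{eq5}
\<\p f,H\om\>=\<\D f,\p^*\om\>
\end{equation}
holds for $f\in\cP$. By Lemmas~\ref{sec2.3} and \ref{sec3.1}, $\p^*\om$ is a
finite sum of elements $ag$ and $ga$ with $a\in\cD$ and $g\in\dom\p$. So
Lemma~\ref{sec4.2} extends \eqref{eq5} to $f\in\cD$. Since $\cD$ is a core,
\eqref{eq5} holds for all $f\in\dom\D$.

Now let $f$ be in the spectral subspace for $[0,\la]$. Then so is $\D f$, and the
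right-hand side of \eqref{eq5} equals $\<\p\D f,\om\>$. As $\om$ runs over a
core for $H$, we infer that $\p f\in\dom H$ and $H\p f=\p\D f$. Iterating,
\[
\|H^m\p f\|=\|\p\D^mf\|\le\la^{m+1/2}\|f\|_2
\]
for all $m$, and the spectral theorem gives the conclusion.\qed

\section{Discreteness of the spectrum under positive curvature}
\label{sec5}

\subsection{}
\label{sec5.1}
We can now prove part a) of the theorem in the introduction.

\bigskip
\noindent
{\bf Theorem.} {\em
If $X$ has Lipschitz conjugate variables and curvature at least $c>0$, then
$\D$ has compact resolvent, and
\[
\Tr e^{-t\D}\le2\qquad\mbox{for } t\ge c^{-1}\log4n .
\]
In particular $\la_k\ge c\log(k/2)/\log4n$.
}

\bigskip
\noindent
{\bf {\em Proof.}} Since $\ker\p=\bC1$, Proposition~\ref{sec4.3} gives
$\nu_\D(\la)\le1+\nu_H(\la)$. The curvature assumption gives
$H\ge\D_2\otimes I_n+c$. Therefore
\begin{equation}
\label{eq6}
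\nu_\D(\la)\le1+n\,\nu_{\D_2}(\la-c)\le1+n\,\nu_\D(\la-c)^2 .
\end{equation}
As $\nu_\D$ vanishes on $(-\infty,0)$, induction on the integer part of $\la/c$
shows that $\nu_\D(\la)$ is finite for every $\la$. So the resolvent is compact.

Let $\beta_1\le\beta_2\le\dots$ be the eigenvalues of $\D_2\otimes I_n$. These
are the sums $\la_i+\la_j$, each taken $n$ times. The first inequality in
\eqref{eq6} says that $\la_{k+1}\ge c+\beta_k$. Put
$Z(\la)=\sum_{\la_k\le\la}e^{-t\la_k}$. Then
\[
Z(\la)\le1+e^{-ct}\sum_{\beta_k\le\la-c}e^{-t\beta_k}\le1+ne^{-ct}Z(\la-c)^2 .
\]
If $ne^{-ct}\le1/4$, the same induction gives $Z(\la)\le2$ for all $\la$. The
last assertion follows from $ke^{-t\la_k}\le\Tr e^{-t\D}$.\qed

\bigskip
Since $e^{-t\D}\to\id$ pointwise in $L^2(M)$ as $t\to0$, we obtain the following.

\bigskip
\noindent
{\bf Corollary.} {\em
Under the same assumptions $W^*(X)$ has the Haagerup approximation property.
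}

\section{The upper bound for the eigenvalues}
\label{sec6}

\subsection{}
\label{sec6.1}
No curvature assumption is made here. We will produce exponentially many
eigenvalues from the unitaries visited by a random walk.

\bigskip
\noindent
{\bf Proposition.} {\em
If $n\ge2$ and $X$ has Lipschitz conjugate variables, there are $K>0$ and
$0<\theta<1$ such that $\nu_\D(2Km)\ge\frac14\theta^{-2m}$ for all $m\ge1$. In
particular $\la_k=O(\log k)$.
}

\bigskip
\noindent
{\bf {\em Proof.}} Choose $s>0$ with $s\|X_j\|\le1$ for all $j$, and let
$u_j=\exp(isX_j)\in M\cap\dom\p$. Let $g$ be the random unitary equal to $1$
with probability $1/2$ and to each of $u_j,u_j^*$ with probability $1/(4n)$. The
map $u\mapsto u\otimes u^*$ is a group homomorphism into the unitary group of
$\MM$, and
\[
A=\bE(g\otimes g^*)=\frac12+\frac1{2n}\sum_j
\cos\big(s(X_j\otimes1-1\otimes X_j)\big).
\]
By Lemma~\ref{sec3.2}, there is $0<\theta<1$ such that $0\le A\le\theta$.

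Let $U=g_1\cdots g_m$ be a product of independent copies of $g$, and let
$\rho=\bE\,\<\cdot,U\>U$. This is a positive finite rank operator of trace $1$
on $L^2(M)$. If $U'$ is an independent copy of $U$, then
\begin{equation}
\label{eq7}
\Tr\rho^2=\bE|\tau(U'^*U)|^2=(\tau\otimes\tau)(A^{2m})\le\theta^{2m}.
\end{equation}

Next we estimate the energy of $U$. Let $\pi(u)\om=u\om u^*$ on $\cH^n$, and
$b(u)=(\p u)u^*$. Then $\|b(u)\|^2=\cE(u)$ and $b(uv)=b(u)+\pi(u)b(v)$, so that
\[
b(U)=\sum_{l=1}^m\pi(g_1\cdots g_{l-1})b(g_l).
\]
Put $K=\bE\,\cE(g)$, $\beta=\bE\,b(g)$ and $Q=\bE\,\pi(g)$. The choice of the law
of $g$ makes $Q$ a positive operator, and
$\bE\,\pi(g)^{-1}b(g)=-\bE\,b(g^{-1})=-\beta$. By independence,
\[
\bE\,\cE(U)=mK-2\sum_{l<l'}\<\beta,Q^{l'-l-1}\beta\>\le mK .
\]
If $P$ is the spectral projection of $\D$ for $[0,2Km]$, Markov's inequality now
gives $\Tr(\rho P)\ge1/2$. On the other hand
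$\Tr(\rho P)^2\le\Tr(\rho^2)\Tr P$, and \eqref{eq7} concludes the proof.\qed

\bigskip
\noindent
{\bf Corollary.} {\em
If $n\ge2$ and $X$ has Lipschitz conjugate variables and curvature at least
$c>0$, then $\la_k/\log k$ lies between two positive constants for $k\ge2$. The
operators $e^{-t\D}$ are of trace class for large $t$, but not for small $t$.
}

\section{The large $N$ limit of equivariant functions}
\label{sec7}

\subsection{}
\label{sec7.1}
Let $\fM_N$ be the algebra of complex $N\times N$ matrices and
$\tr=N^{-1}\Tr$. Let $E_N$ be the real space of hermitian $n$-tuples, with the
Euclidean norm $|G|^2=\sum_j\Tr G_j^2$ and an orthonormal basis $(e_\alpha)$.
In this section and the next one, $\bE$ is integration with respect to the
Gaussian measure $\gamma_N$ with density proportional to $\exp(-N|G|^2/2)$.

Let $S=(S_1,\dots,S_n)$ be a standard semicircular system and
$\cF=L^2(W^*(S))$. By $P_m$ we denote the projection of $\cF$ onto the
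polynomials in $S$ of degree at most $m$. The form of the number operator is
\[
\|\cN^{1/2}f\|^2=\sum_{m\ge0}\big(\|f\|^2-\|P_mf\|^2\big).
\]
For every polynomial $q$ we have $\tr q(G)\to\tau(q(S))$ in mean square
(\cite{V91}; the variance tends to zero by the Poincar\'e inequality below).

Let $\cK_N$ be the Hilbert space of functions $F:E_N\to\fM_N$ which are
equivariant for conjugation by $U(N)$, with $\|F\|^2=\bE\tr F^*F$. Let $\Pi_m$
be the orthogonal projection, applied entrywise, onto the polynomial functions of
degree at most $m$ on $E_N$. It preserves $\cK_N$, since $U(N)$ acts
orthogonally on $E_N$.

We shall use three standard facts of Gaussian analysis (\cite{Ja}). If $F$ is
locally Lipschitz, and $F$ and $dF$ have polynomial growth, then
\begin{equation}
\label{eq8}
\cE_N(F):=\frac1N\,\bE\sum_\alpha\tr|dF[e_\alpha]|^2
=\sum_{m\ge0}\big(\|F\|^2-\|\Pi_mF\|^2\big).
\end{equation}
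For a scalar function $h$ of the same kind we have the Poincar\'e inequality
$\operatorname{Var}h\le N^{-1}\bE\sum_\alpha|dh[e_\alpha]|^2$. Finally, scalar
polynomials $h$ of degree at most $m$ satisfy
$\|h\|_{L^4}\le C_m\|h\|_{L^2}$, with $C_m$ independent of the dimension.

\subsection{Elimination of the traces}
\label{sec7.2}
In what follows $N$ runs over a sequence tending to infinity.

\bigskip
\noindent
{\bf Definition.} A bounded sequence $F_N\in\cK_N$ is {\em concentrated} if,
for every noncommutative polynomial $q$, the random variables
$\tr(q(G)^*F_N(G))$ converge in mean square to a constant.

\bigskip
By the Cauchy--Schwarz inequality, this constant equals $\<f,q(S)\>$ for a
unique $f\in\cF$, and $\|f\|\le\liminf\|F_N\|$. We call $f$ the {\em limit} of
the sequence.

\bigskip
\noindent
{\bf Lemma.} {\em
If $(F_N)$ is concentrated with limit $f$, then for every $m$
\[
\limsup_N\|\Pi_mF_N\|\le\|P_mf\| .
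\]
}

\bigskip
\noindent
{\bf {\em Proof.}} Let $q_1,\dots,q_r$ be a basis of the noncommutative
polynomials of degree at most $m$ such that the $q_i(S)$ are orthonormal. The
function $\Pi_mF_N$ is an equivariant polynomial map of degree at most $m$, and
its complexification is equivariant under $GL(N;\bC)$. By the first fundamental
theorem for matrix concomitants (\cite{Pr}), it is a linear combination of words
in $G$ multiplied by products of traces of words, of total degree at most $m$.
Hence
\[
\Pi_mF_N=\sum_{i=1}^rh_i\,q_i(G),
\]
where the $h_i$ are scalar polynomials of degree at most $m$, depending on $N$.
Let $\sigma^2=\sum_i\|h_i\|_{L^2}^2$. We have
\[
\|\Pi_mF_N\|^2-\sigma^2=\sum_{i,l}
\bE\Big(h_i\bar h_l\,\big(\tr(q_l(G)^*q_i(G))-\delta_{il}\big)\Big).
\]
The last factor tends to zero in $L^2$, and
$\|h_i\bar h_l\|_{L^2}\le C_m^2\sigma^2$. Thus
$\sigma\le(1+o(1))\|\Pi_mF_N\|$. It follows that
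\begin{align*}
\|\Pi_mF_N\|^2&=\<F_N,\Pi_mF_N\>=\sum_i\bE\big(\bar h_i\tr(q_i(G)^*F_N)\big)\\
&\le(1+o(1))\,\|\Pi_mF_N\|\,
\Big(\sum_i\bE|\tr(q_i(G)^*F_N)|^2\Big)^{1/2}.
\end{align*}
Since the sequence is concentrated, the last sum converges to
$\sum_i|\<f,q_i(S)\>|^2=\|P_mf\|^2$.\qed

\subsection{Sequences of bounded energy}
\label{sec7.3}\

\bigskip
\noindent
{\bf Proposition.} {\em
If $(F_N)$ is concentrated with limit $f$, and $\sup_N\cE_N(F_N)<\infty$, then
\[
\|F_N\|\to\|f\|\quad\mbox{and}\quad\|\cN^{1/2}f\|^2\le\liminf_N\cE_N(F_N).
\]
}

\bigskip
\noindent
{\bf {\em Proof.}} The terms of the series in \eqref{eq8} decrease with $m$, so
\[
\|F_N\|^2\le\|\Pi_mF_N\|^2+\cE_N(F_N)/(m+1).
\]
Letting $N\to\infty$ and then $m\to\infty$, Lemma~\ref{sec7.2} gives
$\limsup\|F_N\|\le\|f\|$. This proves the first assertion. Using the lemma
again,
\[
\|f\|^2-\|P_mf\|^2\le\liminf_N\big(\|F_N\|^2-\|\Pi_mF_N\|^2\big).
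\]
We sum over $m$ and apply Fatou's lemma.\qed

\section{Comparison with the number operator}
\label{sec8}

\subsection{Convex matrix models}
\label{sec8.1}\

\bigskip
\noindent
{\bf Definition.} Let $c>0$. A {\em $c$-convex matrix model} for $X$ is a
family of $U(N)$-invariant probability measures
\[
d\mu_N(Y)=\exp\big(-cN|Y|^2/2-W_N(Y)\big)\,dY
\]
on $E_N$, for $N$ in a sequence tending to infinity, such that
$W_N:E_N\to\bR\cup\{+\infty\}$ is convex and
\[
\int\tr p\ d\mu_N\to\tau(p(X))\qquad\mbox{for all } p\in\cP .
\]

\bigskip
The basic examples have density proportional to $\exp(-N\Tr V)$, where $V$ is a
self-adjoint polynomial and $\Tr V(Y)-c|Y|^2/2$ is convex on every $E_N$. The
limit is then a free Gibbs law with potential $V$. Its conjugate variables are
the cyclic derivatives of $V$, so they are Lipschitz. The definition also allows
non-polynomial potentials, products of traces and a cutoff in operator norm. For
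the convergence of such models see \cite{GS09} and \cite{J20}.

We will use Caffarelli's contraction theorem (\cite{Ca}, see also \cite{FGP}) in
the following form. {\em If $\gamma$ is a centered isotropic Gaussian measure on
a Euclidean space and $e^{-W}\gamma$ is a probability measure, with $W$ convex
and possibly infinite, then the optimal transport map from $\gamma$ to
$e^{-W}\gamma$ for the quadratic cost is $1$-Lipschitz.}

\subsection{}
\label{sec8.2}
The next theorem contains part b) of the theorem in the introduction.

\bigskip
\noindent
{\bf Theorem.} {\em
Assume $X$ has conjugate variables and a $c$-convex matrix model. Then there is
an isometry $J:L^2(M)\to\cF$ such that
\[
c\,\|\cN^{1/2}Jf\|^2\le\cE(f)\qquad\mbox{for all } f\in\dom\p .
\]
Consequently $\D$ has compact resolvent and $\la_k\ge c\,\la_k(\cN)$ for all
$k$. Equivalently, for $m\ge1$ at most $1+n+\dots+n^{m-1}$ eigenvalues of $\D$
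are smaller than $cm$.
}

\bigskip
\noindent
{\bf {\em Proof.}} Replacing $X$ by $c^{1/2}X$ divides $\cE$ by $c$, so we may
assume $c=1$. Let $T_N:E_N\to E_N$ be the optimal transport map from
$\gamma_N$ to $\mu_N$. It is $1$-Lipschitz. By the uniqueness of optimal maps
it is $U(N)$-equivariant.

\bigskip
\noindent
{\bf Step 1.} Let $q$ be a polynomial in $2n$ variables and
$h(G)=\tr q(T_N(G),G)$. The moments of the components of $T_N(G)$ and of $G$ are
bounded in $N$. By H\"older's inequality for the trace $\bE\tr$, all their mixed
moments are bounded too. Let $q_1,\dots,q_{2n}$ be the cyclic derivatives of $q$,
evaluated at $(T_N(G),G)$. Since $\|dT_N\|\le1$ almost everywhere,
\[
\sum_\alpha|dh[e_\alpha]|^2\le\frac2N\sum_{i=1}^{2n}\tr q_i^*q_i .
\]
The Poincar\'e inequality then gives $\operatorname{Var}h=O(N^{-2})$. Passing to
a subsequence by a diagonal argument, we may assume that $\bE h$ converges for
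every $q$. Then every such $h$ converges in mean square to a constant.

\bigskip
\noindent
{\bf Step 2.} For $p\in\cP$ put $F_N=p\circ T_N\in\cK_N$. We have
$\|F_N\|\to\|p(X)\|_2$, and by Step~1 the sequence is concentrated. Let $Jp$ be
its limit, which depends linearly on $p$.

Write $\p_jp=\sum_la_{jl}\otimes b_{jl}$. The differential of $p$ on $E_N$ is
$v\mapsto\sum_{j,l}a_{jl}v_jb_{jl}$. Composition with the contraction $dT_N$
does not increase its Hilbert--Schmidt norm. Moreover
$\sum_eeYe=(\Tr Y)I_N$ when $e$ runs over an orthonormal basis of the hermitian
matrices. Hence
\[
\cE_N(F_N)\le\sum_{j,l,l'}\int\tr(a_{jl'}^*a_{jl})\,\tr(b_{jl'}^*b_{jl})\,d\mu_N .
\]
By Step~1 the right-hand side converges to $\cE(p)$.

\bigskip
\noindent
{\bf Step 3.} Proposition~\ref{sec7.3} now gives $\|Jp\|=\|p(X)\|_2$ and
$\|\cN^{1/2}Jp\|^2\le\cE(p)$. Thus $J$ extends to an isometry of $L^2(M)$. The
inequality extends to $\dom\p$, because $\cP$ is a core for $\p$ and $\cN^{1/2}$
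is closed. By \ref{sec2.1} we get $\nu_\D(\la)\le\nu_\cN(\la)$ for all $\la$,
which proves the remaining assertions.\qed

\bigskip
\noindent
{\bf Corollary.} {\em
Under the same assumptions $\Tr e^{-t\D}\le(1-ne^{-ct})^{-1}$ for
$t>c^{-1}\log n$. If in addition $n\ge2$ and the conjugate variables are
Lipschitz, then $\la_k$ is of order $\log k$.
}

\bigskip
\noindent
{\bf {\em Proof.}} We have $\Tr e^{-ct\cN}=\sum_mn^me^{-ctm}$. The second
assertion follows by combining the theorem with Proposition~\ref{sec6.1}.\qed

\bigskip
\noindent
{\bf Remark.} The tuple $c^{-1/2}S$ has a $c$-convex Gaussian matrix model and
its Laplacian is $c\cN$. So none of the inequalities
$\la_k\ge c\,\la_k(\cN)$ can be improved. We do not know whether they hold under
the assumptions of Theorem~\ref{sec5.1}.

\section{Tuples with non-compact heat semigroup}
\label{sec9}

\subsection{}
\label{sec9.1}
Let $\Gamma$ be an infinite group with property (T) which is generated by two
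elements $g_1,g_2$, for instance $SL(3;\bZ)$ (\cite{BHV}, \cite{Tr}). We use
property (T) in the following form (\cite{BHV}). {\em There is $\delta>0$ such
that every positive definite function $\varphi$ on $\Gamma$ with $\varphi(e)=1$
and $\operatorname{Re}\varphi(g_j)>1-\delta$ $(j=1,2)$ satisfies
$\operatorname{Re}\varphi\ge1/2$ on all of $\Gamma$.} Fix $t_0,\e_0>0$ so small
that $e^{-t_0/2}>2\e_0$ and
\begin{equation}
\label{eq9}
(e^{-t_0/2}-2\e_0)^2>1-\delta .
\end{equation}

Let $n\ge2$ and let $u_g$ be the canonical unitaries of $L(\Gamma)$. Choose
self-adjoint $A_1,A_2\in L(\Gamma)$ with $\exp(iA_j)=u_{g_j}$, and put $A_j=0$
for $2<j\le n$. In the tracial free product $L(\Gamma)*W^*(S)$ consider
\[
X_j=A_j+\e S_j,\qquad M=W^*(X_1,\dots,X_n),
\]
and let $E_M$ be the trace-preserving conditional expectation onto $M$. By
\cite[\S3]{V98}, the tuple $X$ has the conjugate variables
$\xi_j=\e^{-1}E_M(S_j)$, and these are bounded.

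\subsection{}
\label{sec9.2}
It remains to prove part d) of the theorem in the introduction.

\bigskip
\noindent
{\bf Theorem.} {\em
If $0<\e\le\e_0$, the essential spectrum of the Laplacian of $X$ meets the
interval $[0,t_0^{-1}\log2]$. In particular $e^{-t\D}$ is not compact for any
$t>0$.
}

\bigskip
\noindent
{\bf {\em Proof.}} The map $\Phi=e^{-t_0\D}\circ E_M$ is unital and completely
positive. Put
\[
\varphi(g)=\tau(u_g^*\Phi(u_g))=\|e^{-t_0\D/2}E_M(u_g)\|_2^2 .
\]
Then $\varphi(e)=1$, and $\varphi$ is positive definite, because
\[
\sum_{g,h}\bar z_gz_h\,\varphi(g^{-1}h)
=\sum_{g,h}\bar z_gz_h\,\tau\big(u_g\Phi(u_g^*u_h)u_h^*\big)\ge0 .
\]

For $j=1,2$ let $v_j=\exp(iX_j)\in M$. We have
$\|v_j-u_{g_j}\|\le\e\|S_j\|=2\e$, and therefore
$\|v_j-E_M(u_{g_j})\|_2\le2\e$. The difference quotient of $s\mapsto e^{is}$ is
bounded by $1$, so $\cE(v_j)\le1$. Jensen's inequality for the spectral measure
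of the unit vector $v_j$ gives $\|e^{-t_0\D/2}v_j\|_2\ge e^{-t_0/2}$. By
\eqref{eq9} it follows that $\varphi(g_j)>1-\delta$. Hence
\[
\<e^{-t_0\D}E_M(u_g),E_M(u_g)\>\ge1/2\qquad\mbox{for all } g\in\Gamma .
\]
The $u_g$ form an infinite orthonormal family. So the vectors $E_M(u_g)$, which
lie in the unit ball of $L^2(M)$, tend weakly to zero as $g\to\infty$. The
essential norm of the positive operator $e^{-t_0\D}$ is therefore at least
$1/2$, which is the assertion.\qed

\begin{thebibliography}{27}

\bibitem{AIM} American Institute of Mathematics, Problem list of the workshop
``Free Analysis'', Palo Alto, 2006.

\bibitem{BK} F. Barthe and B. Klartag, Spectral gaps, symmetries and log-concave
perturbations, Bull. Hellenic Math. Soc. {\bf 64} (2020), 1--31.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, Kazhdan's Property (T),
Cambridge University Press, 2008.

\bibitem{BS} P. Biane and R. Speicher, Stochastic calculus with respect to free
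Brownian motion and analysis on Wigner space, Probab. Theory Related Fields
{\bf 112} (1998), 373--409.

\bibitem{Ca} L. A. Caffarelli, Monotonicity properties of optimal transportation
and the FKG and related inequalities, Comm. Math. Phys. {\bf 214} (2000),
547--563; erratum, {\bf 225} (2002), 449--450.

\bibitem{CS} F. Cipriani and J.-L. Sauvageot, Derivations as square roots of
Dirichlet forms, J. Funct. Anal. {\bf 201} (2003), 78--120.

\bibitem{CJ} A. Connes and V. Jones, Property T for von Neumann algebras, Bull.
London Math. Soc. {\bf 17} (1985), 57--62.

\bibitem{Da10} Y. Dabrowski, A note about proving non-$\Gamma$ under a finite
non-microstates free Fisher information assumption, J. Funct. Anal. {\bf 258}
(2010), 3662--3674.

\bibitem{Da14} Y. Dabrowski, A free stochastic partial differential equation,
Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 50} (2014), 1404--1455.

\bibitem{DGS} Y. Dabrowski, A. Guionnet and D. Shlyakhtenko, Free transport for
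convex potentials, New Zealand J. Math. {\bf 52} (2021), 259--359.

\bibitem{Di} C.-P. Diez, Obata's rigidity theorem in free probability, preprint,
2026, arXiv:2603.05466.

\bibitem{FGP} M. Fathi, N. Gozlan and M. Prod'homme, A proof of the Caffarelli
contraction theorem via entropic regularization, Calc. Var. Partial Differential
Equations {\bf 59} (2020), article 96.

\bibitem{GS09} A. Guionnet and D. Shlyakhtenko, Free diffusions and matrix models
with strictly convex interaction, Geom. Funct. Anal. {\bf 18} (2009),
1875--1916.

\bibitem{GS14} A. Guionnet and D. Shlyakhtenko, Free monotone transport, Invent.
Math. {\bf 197} (2014), 613--661.

\bibitem{Ja} S. Janson, Gaussian Hilbert Spaces, Cambridge University Press,
1997.

\bibitem{J20} D. Jekel, An elementary approach to free entropy theory for convex
potentials, Anal. PDE {\bf 13} (2020), 2289--2374.

\bibitem{J22} D. Jekel, Conditional expectation, entropy, and transport for
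convex Gibbs laws in free probability, Int. Math. Res. Not. (2022), no.~6,
4514--4619.

\bibitem{LP} M. Ledoux and I. Popescu, The one dimensional free Poincar\'e
inequality, Trans. Amer. Math. Soc. {\bf 365} (2013), 4811--4849.

\bibitem{MSW} T. Mai, R. Speicher and M. Weber, Absence of algebraic relations
and of zero divisors under the assumption of full non-microstates free entropy
dimension, Adv. Math. {\bf 304} (2017), 1080--1107.

\bibitem{Mi} E. Milman, Spectral estimates, contractions and hypercontractivity,
J. Spectr. Theory {\bf 8} (2018), 669--714.

\bibitem{NP} A. Naor and Y. Peres, Embeddings of discrete groups and the speed of
random walks, Int. Math. Res. Not. (2008), article rnn076.

\bibitem{Pe} J. Peterson, $L^2$-rigidity in von Neumann algebras, Invent. Math.
{\bf 175} (2009), 417--433.

\bibitem{Pr} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math.
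{\bf 19} (1976), 306--381.

\bibitem{Tr} S. M. Trott, A pair of generators for the unimodular group, Canad.
Math. Bull. {\bf 5} (1962), 245--252.

\bibitem{V91} D. V. Voiculescu, Limit laws for random matrices and free products,
Invent. Math. {\bf 104} (1991), 201--220.

\bibitem{V98} D. V. Voiculescu, The analogues of entropy and of Fisher's
information measure in free probability theory, V: Noncommutative Hilbert
transforms, Invent. Math. {\bf 132} (1998), 189--227.

\bibitem{V10} D. V. Voiculescu, Free analysis questions II: the Grassmannian
completion and the series expansions at the origin, J. Reine Angew. Math.
{\bf 645} (2010), 155--236.

\end{thebibliography}
\end{document}
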